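\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,latexsym}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{applications}[theorem]{Applications}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\bbR}{\mathbb{R}}
\newcommand{\bbT}{\mathbb{T}}
\newcommand{\bbZ}{\mathbb{Z}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\eps}{\varepsilon}
\newcommand{\wot}{\mathbin{\overline{\otimes}}}
\DeclareMathOperator{\Alg}{Alg}
\DeclareMathOperator{\Lat}{Lat}
\DeclareMathOperator{\ctr}{ctr}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Ad}{Ad}

\begin{document}

\title{Analytic Operator Algebras and Reflexivity}
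\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $\alpha$ be a flow on a von Neumann algebra $M\subseteq\B(H)$ and let $H^\infty(\alpha)$ be the algebra of its analytic elements. We prove that the weak closure of $H^\infty(\alpha)$ is always reflexive, identify it, and obtain an exact distance formula. There is no hypothesis on the flow, the algebra or the representation. Hence $H^\infty(\alpha)$ is reflexive in every normal representation of a finite factor, and no analytic algebra is a counterexample to the reductive algebra problem. We also show that every covariant unitary pair, over $\bbR$ or any of its subgroups, generates a reflexive weakly closed semicrossed product.
\end{abstract}

\section*{Introduction}

A flow $\alpha$ on a von Neumann algebra $M$ singles out the w*-closed algebra $H^\infty(\alpha)$ of elements with non-negative spectrum \cite{Arv74,KT77,LM78}. Rotation of the circle gives the classical $H^\infty$, inner flows give nest subalgebras, and dual flows on crossed products give the reduced w*-semicrossed products. Since Sarason's theorem \cite{Sar66}, a basic question about such algebras has been whether they are \emph{reflexive}, that is, whether $\A=\Alg\Lat\A$.

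The known answers depend on the representation. Kakariadis \cite{Kak09} proved reflexivity for unitarily implemented w*-semicrossed products of reflexive algebras, and for reduced ones, acting on their defining spaces. Peligrad \cite{Pel14,Pel19} treated compact abelian groups acting on algebras in standard form, and Helmer \cite{Hel14} induced representations of Hardy algebras. Muhly and Solel \cite{MS97} dealt with irreducible representations of analytic subalgebras of C*-algebras. Closest to our subject is the work of Loebl and Muhly \cite{LM78}, who related the invariant subspaces of $H^\infty(\alpha)$ to unitary groups implementing $\alpha$. They found flows for which $H^\infty(\alpha)$ is reductive and not selfadjoint, hence not reflexive. Their examples are weakly dense in $M$, and so did not answer the reductive algebra problem. That problem now has a negative answer by other means \cite{OAI2}.

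We prove that weak density is the only obstruction. For every flow on every von Neumann algebra $M\subseteq\B(H)$ there is an invariant central projection $z$ such that
\[
\Alg\Lat H^\infty(\alpha)=\overline{H^\infty(\alpha)}^{\,\mathrm{wot}}=H^\infty(\alpha)z\oplus M(1-z).
\]
Here $zH$ is spanned by the reducing subspaces on which $\alpha$ is implemented by a continuous unitary group (theorem \ref{main}).

The difficulty is one of multiplicity. The weak closure is determined by the invariant subspaces in the spaces $H^{(n)}$. Such a subspace yields an implementing group on a part of $H^{(n)}$, by an argument going back to Forelli \cite{For67}. To return to $H$ we have to divide this covariant representation by $n$. This is an implementation problem of the kind studied by Kallman \cite{Kal71}, and it is serious when the commutant is finite. We solve it by showing that \emph{every flow on a finite non-abelian von Neumann algebra has a cocycle perturbation that fixes a non-central projection} (theorem \ref{split}). Related vanishing theorems are known for properly infinite algebras \cite{Sut80}, for Rohlin flows \cite{MT16} and for countable amenable groups \cite{Pop21}. We assume no outerness, amenability or separability.

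In section 1 we treat flows that move the centre, by means of a cross-section. In section 2 we treat flows that fix it. There we construct almost invariant matrix units and join them by almost invariant unitaries. We use the equicontinuous ultrapower of \cite{MT16}; comparison of projections in its fixed point algebra is a device that also appears in \cite{MV23,HM26}. The main step is to remove the frequency of an operator by multiplying with powers of an eigenoperator (lemma \ref{slow}).

In the last section we prove the reflexivity theorem, together with a version for arbitrary representations of C*-dynamical systems and a distance formula. We then give applications and two examples which show that the statement is sharp. Two matters are not settled here. We do not consider the restriction of $H^\infty(\alpha)$ to a Hardy subspace, which is the setting of \cite{Pel14,Pel19}. Also, we do not decide whether $z=1$ for every trace-preserving flow on a II$_\infty$ factor with finite commutant.\\

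Throughout, a \emph{flow} is a one-parameter automorphism group, pointwise w*-continuous on a von Neumann algebra and pointwise norm continuous on a C*-algebra. A \emph{$\beta$-cocycle} is a strongly continuous unitary path with $u_{s+t}=u_s\beta_s(u_t)$. We use Arveson's spectral theory \cite{Arv74}, normalized so that $x\neq0$ has spectrum $\{\lambda\}$ when $\beta_t(x)=e^{i\lambda t}x$. Such an $x$ is an \emph{eigenoperator of frequency $\lambda$}.

For a finite von Neumann algebra, $\ctr$ is the centre-valued trace. A \emph{$k$-system} is a system of $k\times k$ matrix units with $\sum e_{ii}=1$. Any two $k$-systems $e,f$ in a finite algebra are unitarily conjugate. Indeed $\ctr(e_{11})=\ctr(f_{11})$, so $e_{11}=v^*v$ and $f_{11}=vv^*$ for some $v$, and $\sum_i f_{i1}ve_{1i}$ is the required unitary.

\section{Flows that move the centre}

Let $(\phi_t)$ be a Borel flow on a standard Borel space $X$ with a quasi-invariant probability measure. A \emph{cross-section} is a Borel set $Y$ such that, for every $x$, the set $\{t:\phi_t(x)\in Y\}$ is closed, discrete, and unbounded above and below. By Fubini's theorem $Y$ is null. Every Borel flow without fixed points has a cross-section; this is Wagh's form \cite{Wag88} of the Ambrose--Kakutani theorem.

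List the visits of $x$ to $Y$ as $\cdots<t_0(x)\leq0<t_1(x)<\cdots$, and let $n_t(x)$ be the integer $m$ for which $t_m(x)\leq t<t_{m+1}(x)$. Then
\[
t_j(\phi_tx)=t_{j+n_t(x)}(x)-t,\qquad n_{s+t}(x)=n_s(x)+n_t(\phi_sx).
\]

\begin{lemma}\label{cover}
Let $\beta$ be a flow on $N$, where either $N$ is of type II$_1$ and $k=2$, or $N$ is of type I$_k$ with $k<\infty$. Suppose that the centre of $N$ contains a unital copy of $L^\infty(X)$ on which $\beta_t(g)=g\circ\phi_t$, and that $\phi$ has a cross-section. Then there are a $k$-system $(e_{ij})$ and a $\beta$-cocycle $u$ such that $u_t\beta_t(e_{ij})u_t^*=e_{ij}$, and $u_t=1$ on the central projection $1_{\{n_t=0\}}$.
\end{lemma}

\proof On $\widetilde N=\ell^\infty(\bbZ,N)$ define
\[
\widetilde\beta_t(y)(j)=\sum_{m\in\bbZ}1_{\{n_t=m\}}\,\beta_t(y(j+m)),\qquad \sigma(y)(j)=y(j+1).
\]
The identity for $n_{s+t}$ makes $\widetilde\beta$ a group. It is continuous because $n_t\to0$ almost everywhere as $t\to0$. It commutes with $\sigma$, and it restricts to $\beta$ on the algebra $\widetilde N^\sigma=N$ of constant sequences.

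The function $h(x,j)=-t_{-j}(x)$ is affiliated with the centre of $\widetilde N$, and $\widetilde\beta_t(e^{i\lambda h})=e^{i\lambda t}e^{i\lambda h}$. By Landstad's theorem \cite{Lan79}, an algebra containing such a one-parameter group of eigenoperators is the crossed product of its fixed point algebra $N_0$ by the action which they induce. Here they are central, so $\widetilde N\cong N_0\wot L^\infty(\bbR)$. Hence $N_0$ has the same type as $N$ and contains a $k$-system $(f_{ij})$.

Since $\sigma(N_0)=N_0$, there is a unitary $w\in N_0$ with $\sigma(f_{ij})=w^*f_{ij}w$. Define a unitary $b\in\widetilde N$ by $b(0)=1$ and $b(j+1)=b(j)w(j)$, so that $\sigma(b)=bw$. Then
\[
e_{ij}=bf_{ij}b^*\quad\text{and}\quad u_t=b\,\widetilde\beta_t(b^*)
\]
are fixed by $\sigma$, and so they lie in $N$. Clearly $u$ is a cocycle and $u_t\beta_t(e_{ij})u_t^*=e_{ij}$. Evaluation at $j=0$ gives $u_t=\sum_m1_{\{n_t=m\}}\beta_t(b(m)^*)$, which proves the last claim. $\Box$

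\section{Flows that fix the centre}

Let $\tau$ be a faithful normal tracial state on $N$, and let $\beta$ be a flow that preserves $\tau$. For $\mu\in\bbR$ put
\[
d_\mu(x)=\Big(\int_0^1\|\beta_t(x)-e^{i\mu t}x\|_2^2\,dt\Big)^{1/2},\qquad d=d_0.
\]
The function $g(t)=\|\beta_t(x)-e^{i\mu t}x\|_2$ is even and subadditive. Averaging $g(t)\leq g(r)+g(t-r)$ over $r\in[0,1]$ gives
\begin{equation}\label{sup}
\|\beta_t(x)-e^{i\mu t}x\|_2\leq3d_\mu(x)\qquad(|t|\leq1).
\end{equation}

Let $N^\omega$ be the tracial ultrapower along a free ultrafilter on the positive integers; each $\beta_t$ acts on it coordinatewise. Its \emph{equicontinuous part} $\N$ consists of the classes of bounded sequences $(x_n)$ with
\[
\lim_{s\to0}\lim_{n\to\omega}\sup_{|t|\leq s}\|\beta_t(x_n)-x_n\|_2=0.
\]
This is a von Neumann algebra containing $N$. On it $\beta$ is a trace-preserving flow, and $d_\mu(x)=\lim_\omega d_\mu(x_n)$. Write $\N_\mu$ for the space of eigenoperators of frequency $\mu$ in $\N$, together with $0$. By (\ref{sup}), it consists of the classes of bounded sequences with $\lim_\omega d_\mu(x_n)=0$.

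If $N$ is of type II$_1$, then so is $\N$, because it contains $N$ unitally. In that case every $2$-system in $N^\omega$ is represented by a sequence of $2$-systems in $N$, since it is conjugate to a constant one and unitaries lift.

\begin{definition}
A $\mu$-averaging sequence is a sequence of finite families $(y_{n,k})_k$ in $N$ such that, as $n\to\infty$,
\[
\Big\|\sum_ky_{n,k}^*y_{n,k}-1\Big\|_2\to0,\quad \Big\|\sum_ky_{n,k}y_{n,k}^*-1\Big\|_2\to0,\quad \sum_kd_\mu(y_{n,k})^2\to0.
\]
\end{definition}

\begin{lemma}\label{random}
Let $(y_{n,k})$ be a $\mu$-averaging sequence, and let $a,b\in N^\omega$ satisfy $ay=yb$ for all $y\in\N_\mu$. Then, for every $x\in N^\omega$,
\[
\tau(xa)=\lim_{n\to\omega}\tau\Big(\sum_ky_{n,k}^*x_ny_{n,k}\,b_n\Big).
\]
In particular $\tau(a)=\tau(b)$.
\end{lemma}

\proof We have $\tau(xa)=\lim_\omega\sum_k\tau(y_{n,k}^*x_na_ny_{n,k})$. By the Cauchy--Schwarz inequality it suffices to show that
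\begin{equation}\label{comm}
\lim_{n\to\omega}\sum_k\|a_ny_{n,k}-y_{n,k}b_n\|_2^2=0.
\end{equation}
We may assume that $a_n,b_n$ are contractions. Let $Y_n=\sum_k\zeta_ky_{n,k}$, where the $\zeta_k$ are independent and uniformly distributed on $\bbT$. The sum in (\ref{comm}) equals $\mathbb E\|a_nY_n-Y_nb_n\|_2^2$. Also $\delta_n:=\mathbb E\,d_\mu(Y_n)^2\to0$, and for some constant $C$,
\[
\mathbb E\|Y_n\|_4^4\leq\Big\|\sum_ky_{n,k}^*y_{n,k}\Big\|_2^2+\Big\|\sum_ky_{n,k}y_{n,k}^*\Big\|_2^2\leq C.
\]

Fix $R>0$, and let $Y_n'$ be the point of $\{y\in N:\|y\|\leq R\}$ nearest to $Y_n$ in $L^2$. Comparison with $Y_n1_{[0,R]}(|Y_n|)$ gives $\|Y_n-Y_n'\|_2^2\leq\|Y_n\|_4^4/R^2$. The nearest point map is $1$-Lipschitz and commutes with $e^{-i\mu t}\beta_t$, so $d_\mu(Y_n')\leq d_\mu(Y_n)$. Put
\[
\eps_n=\sup\{\|a_ny-yb_n\|_2:\|y\|\leq R,\ d_\mu(y)^2\leq\delta_n^{1/2}\}.
\]
The hypothesis on $a$ and $b$ gives $\lim_\omega\eps_n=0$. By Markov's inequality,
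\[
\mathbb E\|a_nY_n-Y_nb_n\|_2^2\leq2\eps_n^2+8R^2\delta_n^{1/2}+8C/R^2.
\]
Letting $n\to\omega$ and then $R\to\infty$ proves (\ref{comm}). $\Box$\\

In the next two lemmas we assume that $N$ has no abelian summand and that $N^\beta$ is exactly the centre $Z$ of $N$. By the mean ergodic theorem, the time averages of $\beta_s(x)$ then converge to $\ctr(x)$ in $L^2$.

\begin{lemma}\label{spectrum}
Let $y$ be a non-zero central projection. Every non-empty open interval contains the spectrum of a non-zero element of $Ny$.
\end{lemma}

\proof We may take $y=1$. Let $\Gamma$ be the set of $\lambda$ such that every neighbourhood of $\lambda$ contains the spectrum of a non-zero element. It is closed and symmetric. If $x'\neq0$ has central support under that of $x$, then the time average of $\|x'\beta_s(x)\|_2^2$ is $\tau(x'^*x'\ctr(xx^*))>0$. By induction, for $x\neq0$ and $m\geq1$ some product $\beta_{s_1}(x)\cdots\beta_{s_m}(x)$ is non-zero. Thus $m\Gamma\subseteq\Gamma$, and it suffices to prove that $0$ is not isolated in $\Gamma$.

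Suppose that $\Gamma\cap(-\eps,\eps)=\{0\}$. Then every element with spectrum in $(-\eps,\eps)$ is fixed, hence central. There are $\lambda_1,\lambda_2$ such that, for every $\delta>0$, some non-commuting $x_1,x_2$ have spectra within $\delta$ of $\lambda_1,\lambda_2$ respectively. Otherwise a partition of unity would show that all elements with compact spectrum commute, and $N$ would be abelian.

Choose coprime integers $a,b$ with $|a\lambda_1+b\lambda_2|<\eps/2$. Take $x_1,x_2$ as above, with $(|a|+|b|+2)\delta<\eps/2$. The elements $x_i^*x_i$ and $x_ix_i^*$ are central, so both equal $\ctr(x_i^*x_i)$. After cutting by a central projection and multiplying by central elements, we may therefore assume that $x_1,x_2$ are unitaries.

Now $c=x_1x_2x_1^*x_2^*$ and $x_1^ax_2^b$ have spectra in $(-\eps,\eps)$, so they are central. Conjugating $x_1^ax_2^b$ by $x_1$ and by $x_2$ gives $c^b=c^a=1$. Hence $c=1$, a contradiction. $\Box$

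\begin{lemma}\label{eigen}
For every $\mu$, the space $\N_\mu$ contains a unitary. Moreover, $N$ is of type II$_1$.
\end{lemma}

\proof Fix $n$. Take an element given by lemma \ref{spectrum} and multiply it by a suitable central element. This shows that every non-zero central projection dominates a non-zero projection of the form $\ctr(x^*x)$, where the spectrum of $x$ is within $1/n$ of $\mu$. Adding finitely many such elements with orthogonal central supports, we can arrange that $\ctr(x^*x)$ is a projection of trace greater than $1-1/n$. Then $d_\mu(x)\leq1/n$. Apply the mean ergodic theorem to $(x^*x,xx^*)\in L^2\oplus L^2$. It gives convex weights $c_k$ and times $s_k$, depending on $n$, such that the families $y_{n,k}=c_k^{1/2}\beta_{s_k}(x)$ form a $\mu$-averaging sequence.

Let $v$ be a maximal partial isometry in $\N_\mu$, and put $p=1-vv^*$ and $q=1-v^*v$. These lie in $\N_0$. Since $\N_\mu$ contains the polar parts of its elements, $p\N_\mu q=0$. Let $b$ be the central support of $q$ in $\N_0$, and let $a$ be the supremum of the range projections of the elements of $\N_\mu b$. Since $\N_\mu\N_0\subseteq\N_\mu$, we have $p\N_\mu b=0$, so $pa=0$.

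For $y,y'\in\N_\mu$ we have $y'^*y\in\N_0$, and hence $(y'b)^*y(1-b)=0$. It follows that $ay=ayb=yb$. In particular $a=avv^*=vbv^*$, and so $\tau(a)=\tau(b)-\tau(q)$. By lemma \ref{random}, $\tau(q)=0$. Thus $v$ is a unitary.

Suppose that $N$ had a summand of type I$_k$. Cutting by it, we may assume that $N^\omega=M_k(Z^\omega)$. For a unitary $v\in\N_1$, the Cayley--Hamilton theorem gives $v^k=\sum_{j<k}c_jv^j$ with $c_j\in Z^\omega$. The $c_j$ are fixed by $\beta$, so each term on the right is orthogonal to $v^k$ in $L^2$. This is impossible. $\Box$\\

The next lemma will be applied to $\N$, whose centre need not be fixed by the flow.

\begin{lemma}\label{slow}
Let $\beta$ be a trace-preserving flow on an algebra $(P,\tau)$ of type II$_1$. Suppose that $P$ contains a unitary eigenoperator of every frequency. Then for every $\eps>0$ there is a $2$-system in $P$ with $d(e_{ij})<\eps$ for all $i,j$.
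\end{lemma}

\proof Let $0<\eta<1$. We first construct a selfadjoint unitary $s$ and a finite family $(y)$ such that each of
\begin{equation}\label{five}
\begin{gathered}
d(s),\qquad\Big(\sum d(y)^2\Big)^{1/2},\qquad\Big\|\sum y^*sy\Big\|_2,\\
\Big\|\sum y^*y-1\Big\|_2,\qquad\Big\|\sum yy^*-1\Big\|_2
\end{gathered}
\end{equation}
is at most $3\eta$.

Let $\varphi$ be $1$ on the open upper half of $\bbT$ and $-1$ elsewhere. Choose a trigonometric polynomial $\psi$ without constant term, of degree $K$ say, with $\|\varphi-\psi\|_{L^2(\bbT)}<\eta$. Put $S=\eta^{-2}$. Choose $\mu>0$ so small that
\[
K\mu<\eta^2,\qquad \ell:=2\pi/\mu>S+1,
\]
and $\|\varphi(e^{i\mu t}\,\cdot\,)-\varphi\|_{L^2(\bbT)}<\eta$ for $|t|\leq S$. Let $w$ be a unitary eigenoperator of frequency $\mu$.

Each $\ctr(w^k)$ is zero or a central eigenoperator of frequency $k\mu$, so its support is invariant. Hence we can write $1=z_0+\dots+z_K$ with invariant central projections such that, for $1\leq k\leq K$, the support of $\ctr(w^k)$ dominates $z_k$ and is orthogonal to $z_0$.

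\emph{The part $1-z_0$.} If $k\geq1$ and $z_k\neq0$, the polar part of $\ctr(w^k)z_k$ is a central unitary of $Pz_k$ of frequency $k\mu$. It generates a copy of $L^\infty(\bbT)$, on which $\beta$ is rotation with speed $k\mu$. Apply lemma \ref{cover} with $Y=\{1\}$. We get a $2$-system in $Pz_k$ which $\beta_t$ moves only on a central projection of trace at most $k\mu|t|\tau(z_k)/2\pi$. Adding these systems gives a $2$-system $(f_{ij})$ in $P(1-z_0)$ with $d(f_{ij})^2\leq K\mu<\eta^2$. On this part take $s'=f_{11}-f_{22}$ and the family
\[
\{2^{-1/2}(1-z_0),\ 2^{-1/2}(f_{12}+f_{21})\}.
\]
Then $d(s')\leq2\eta$, $\sum d(y)^2\leq2\eta^2$, $\sum y^*s'y=0$ and $\sum y^*y=\sum yy^*=1-z_0$.

\emph{The part $z_0$.} Invariance of the trace gives $\tau(w^kz_0)=0$ for all $k\neq0$. Thus $\|g(w)z_0\|_2\leq\|g\|_{L^2(\bbT)}$ for bounded Borel functions $g$. Put $s''=\varphi(w)z_0$. Then
\[
\|\beta_t(s'')-s''\|_2<\eta\quad(|t|\leq S).
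\]
Also $\|\ctr(s'')\|_2<\eta$, because $\ctr(\psi(w)z_0)=0$. By Dixmier's averaging theorem there are finitely many unitaries $x_i\in Pz_0$ and convex weights $c_i$ with $\|\sum c_ix_i^*s''x_i\|_2<\eta$. For $j\in\bbZ$ put
\[
x_{ij}=\Big(\frac{c_i}{\ell S}\Big)^{1/2}\int_0^Se^{-ij\mu t}\beta_t(x_i)\,dt,\qquad y_{ij}=w^{-j}x_{ij}.
\]
The $x_{ij}$ are the Fourier coefficients on $[0,\ell]$ of the function $(c_i\ell/S)^{1/2}1_{[0,S]}(t)\beta_t(x_i)$. By Parseval's identity, for $a\in P$,
\[
\sum_jx_{ij}^*ax_{ij}=\frac{c_i}{S}\int_0^S\beta_t(x_i)^*a\beta_t(x_i)\,dt,
\]
and likewise with $x_{ij},x_i$ replaced by their adjoints. The sums converge in $L^2$. Hence $\sum x_{ij}^*x_{ij}=\sum x_{ij}x_{ij}^*=z_0$. Since $w$ commutes with $s''$,
\[
\sum_{i,j}y_{ij}^*s''y_{ij}=\frac1S\int_0^S\beta_t\Big(\sum_ic_ix_i^*\beta_{-t}(s'')x_i\Big)dt,
\]
and this has $L^2$-norm less than $2\eta$.

For $0\leq r\leq1$, the element $e^{-ij\mu r}\beta_r(x_{ij})$ is given by the same integral as $x_{ij}$, taken over $[r,S+r]\subseteq[0,\ell]$. Parseval's identity therefore gives
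\[
\sum_{i,j}\|\beta_r(y_{ij})-y_{ij}\|_2^2=\sum_{i,j}\|e^{-ij\mu r}\beta_r(x_{ij})-x_{ij}\|_2^2\leq\frac{2r}{S}.
\]
Thus $\sum d(y_{ij})^2\leq\eta^2$. Keep only finitely many $j$, so that $\sum x_{ij}^*x_{ij}$ and $\sum x_{ij}x_{ij}^*$ are within $\eta$ of $z_0$ in $L^2$, and still $\|\sum y_{ij}^*s''y_{ij}\|_2<2\eta$.

We have $\sum y_{ij}^*y_{ij}=\sum x_{ij}^*x_{ij}$, but $\sum yy^*$ is not yet controlled. Replace the family by
\[
\{L^{-1/2}w^my_{ij}w^{-m}:1\leq m\leq L\}.
\]
Since $\Ad w$ commutes with $\beta$ and fixes $s''$ and $z_0$, the estimates already obtained persist. Let $\Phi$ be the trace-preserving expectation onto $\{w\}'\cap P$. As $L\to\infty$, the new sum $\sum yy^*$ converges in $L^2$ to
\[
\Phi\Big(\sum w^{-j}x_{ij}x_{ij}^*w^j\Big)=\Phi\Big(\sum x_{ij}x_{ij}^*\Big).
\]
So it is within $2\eta$ of $z_0$ for large $L$. Now $s=s'+s''$ and the union of the two families satisfy the bounds claimed for (\ref{five}).

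\emph{Conclusion.} Let $\eta$ run through a null sequence. We obtain a $0$-averaging sequence in $P$, and a selfadjoint unitary $s=(s_n)$ in the fixed point algebra $F$ of the equicontinuous part of $P^\omega$. For $c$ in the centre of $F$, lemma \ref{random} with $a=b=c$ gives $\tau(sc)=0$. So the projections $(1\pm s)/2$ have the same centre-valued trace in $F$, and they are equivalent there. Hence $F$ contains a $2$-system. It is represented by $2$-systems in $P$ on which $d$ tends to $0$ along $\omega$. $\Box$

\begin{theorem}\label{split}
Let $\beta$ be any flow on a finite non-abelian von Neumann algebra $N$. Then there are a $\beta$-cocycle $u$ and a non-central projection $f\in N$ such that $u_t\beta_t(f)u_t^*=f$ for all $t$.
\end{theorem}

\proof We may pass to a non-abelian invariant central summand, extending the cocycle by $1$. The type decomposition is invariant. If $y$ is a $\sigma$-finite central projection, then $\bigvee_{t\in\mathbb Q}\beta_t(y)$ is $\sigma$-finite and invariant. So we may assume that $N$ has a faithful normal tracial state $\tau$, and is of type II$_1$ or I$_k$ with $k\geq2$.

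Suppose first that some central element is not fixed. Its orbit generates an invariant abelian algebra with separable predual. By Mackey's theorem \cite{Mac62} this algebra is $L^\infty(X)$, with $\beta$ induced by a Borel flow. The set of points that are not fixed is invariant and has positive measure. Cut by it and apply lemma \ref{cover}, taking $f=e_{11}$.

Now suppose that $\beta$ fixes the centre $Z$, so that it preserves $\tau$. If $N^\beta\neq Z$, take $u=1$. Otherwise lemma \ref{eigen} shows that $N$ is of type II$_1$ and that lemma \ref{slow} applies to $\N$. Lifting $2$-systems from $\N$ to $N$, we see that $N$ has $2$-systems on which $d$ is arbitrarily small.

We claim that for every $\eps>0$ there is $\delta>0$ with the following property. If $e,e'$ are $2$-systems in $N$ with $d(e_{ij}),d(e_{ij}')<\delta$, then some unitary $w$ satisfies
\[
d(w)<\eps,\qquad\|we_{11}w^*-e_{11}'\|_2<\eps.
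\]
Indeed, a sequence of counterexamples with $\delta\to0$ would define two $2$-systems in the finite algebra $\N_0$. They are conjugate by a unitary of $\N_0$, and lifting this unitary gives a contradiction.

Consequently there are projections $p_n$ and unitaries $w_n$ in $N$ with
\[
\ctr(p_n)=\tfrac12,\quad d(p_n)\to0,\quad d(w_n)<2^{-n},\quad\|w_np_nw_n^*-p_{n+1}\|_2<2^{-n}.
\]
Put $v_n=w_n\cdots w_1$, $f_n=v_n^*p_{n+1}v_n$ and $u_t^{(n)}=v_n^*\beta_t(v_n)$. Then $\|f_n-f_{n-1}\|_2<2^{-n}$, so $f_n$ converges in $L^2$ to a projection $f$ with $\ctr(f)=\frac12$. By (\ref{sup}),
\[
\|u_t^{(n)}-u_t^{(n-1)}\|_2=\|\beta_t(w_n)-w_n\|_2\leq3(|t|+1)2^{-n}.
\]
So the cocycles $u^{(n)}$ converge, uniformly on compact sets, to a cocycle $u$. Finally,
\[
\|u_t^{(n)}\beta_t(f_n)u_t^{(n)*}-f_n\|_2=\|\beta_t(p_{n+1})-p_{n+1}\|_2\to0,
\]
and therefore $u_t\beta_t(f)u_t^*=f$. $\Box$

\section{Reflexivity}

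Let $\alpha$ be a flow on a unital C*-algebra $\C$. Write $\C[\lambda,\infty)$ for the space of elements with spectrum in $[\lambda,\infty)$, and put
\[
\A=\C[0,\infty),\qquad\C_+=\overline{\textstyle\bigcup_{\lambda>0}\C[\lambda,\infty)}.
\]
Fix a unital *-representation $(H,\pi)$ of $\C$ and let $M=\pi(\C)''$.

\begin{definition}
A reducing subspace $L$ of a representation of $\C$ is covariant if some strongly continuous unitary group $(U_t)$ on $L$ implements $\alpha$ in the subrepresentation $\pi_L$, that is, $U_t\pi_L(c)U_t^*=\pi_L(\alpha_t(c))$.
\end{definition}

We use two facts from \cite{Arv74}. Let $U_t=\int e^{i\lambda t}dE(\lambda)$ act on $L$. First, an operator on $L$ has non-negative spectrum for $\Ad U$ if and only if it leaves every $E[\lambda,\infty)L$ invariant. Second, $U$ implements $\alpha$ if and only if
\begin{equation}\label{arv}
\pi_L(\C[\nu,\infty))E[\lambda,\infty)L\subseteq E[\lambda+\nu,\infty)L\qquad(\lambda,\nu\in\bbR).
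\end{equation}

Regard $M$ as a summand of $\C^{**}$. The central support of a covariant subspace is $\alpha^{**}$-invariant. If $L$ is covariant and $y$ is an $\alpha^{**}$-invariant central projection, then $yL$ is covariant. Let $L_0$ be the sum of a maximal family of covariant subspaces of $H$ with orthogonal central supports, and let $z\in M$ be its central support. Then $L_0$ is covariant, and $(1-z)H$ has no non-zero covariant subspace. Hence $zH$ is the closed span of all the covariant subspaces of $H$. The isomorphism $Mz\cong M|_{L_0}$ shows that $\alpha$ extends to a flow $\alpha^z$ on $Mz$.

\begin{proposition}\label{descent}
For every positive integer $n$, every covariant subspace of $H^{(n)}$ is contained in $(zH)^{(n)}$.
\end{proposition}

\proof Cutting by $1-z$, we have to show the following: if $H^{(n)}$ has a non-zero covariant subspace $L$, then so does $H$. Write $\precsim$ for unitary equivalence to a subrepresentation. Recall from comparison theory that $L^{(m)}\precsim H^{(m)}$ implies $L\precsim H$.

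Let $U$ implement $\alpha$ on $L$. It induces a flow $\beta=\Ad U$ on $N=\pi_L(\C)'$. The finite and the properly infinite parts of $N$ are invariant, so we may assume that $N$ is of one of these kinds. If $N$ is properly infinite, then $L^{(n)}\cong L\precsim H^{(n)}$, and so $L\precsim H$. If $N$ is abelian, then $\pi_L$ is multiplicity free and quasi-contained in $\pi$, and again $L\precsim H$.

Otherwise $N$ is finite and non-abelian. Take $u$ and $f$ from theorem \ref{split}. The unitary group $(u_tU_t)$ implements $\alpha$ and commutes with $f$. Hence it commutes with $\ctr(f)$ and with $y=1_{[0,1/2]}(\ctr f)$. The projection
\[
f_1=fy+(1-f)(1-y)
\]
is non-zero because $f$ is not central, and $\ctr(f_1)\leq\frac12$. So $L_1=f_1L$ is a non-zero covariant subspace with finite commutant, and $L_1^{(2)}\precsim L$.

Repeat the argument with $L_1$. Either we meet an abelian commutant, or we reach a non-zero covariant $L_m$ with $2^m\geq n$ and $L_m^{(2^m)}\precsim L\precsim H^{(n)}$. In both cases $H$ has a non-zero covariant subspace. $\Box$\\

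The following lemma is due in essence to Forelli \cite{For67}; see also \cite{Arv74,LM78}. We include the short proof.

\begin{lemma}\label{forelli}
Let $\rho$ be a unital *-representation of $\C$ and let $K\in\Lat\rho(\A)$. Then $K=K_\infty\oplus K'$, where $K_\infty$ reduces $\rho$, and
\[
E(0,\infty)L\subseteq K'\subseteq E[0,\infty)L
\]
for a covariant subspace $L$ and the spectral measure $E$ of an implementing group on $L$.
\end{lemma}

\proof Put $K_\lambda=\bigcap_{\mu<\lambda}\overline{\operatorname{span}}\,\rho(\C[\mu,\infty))K$. This family is decreasing and left continuous, and $\rho(\C[\nu,\infty))K_\lambda\subseteq K_{\lambda+\nu}$. Also $K_\lambda\subseteq K\subseteq K_0$ for $\lambda>0$. Elements with compact spectrum are dense in $\C$, so $K_\infty=\bigcap K_\lambda$ and $K_{-\infty}=\bigvee K_\lambda$ reduce $\rho$. On $L=K_{-\infty}\ominus K_\infty$ define $E$ by $E[\lambda,\infty)L=K_\lambda\ominus K_\infty$. Then (\ref{arv}) holds, and we take $K'=K\ominus K_\infty$. $\Box$\\

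We consider two situations.
\begin{itemize}
\item[(W)] $\alpha$ is an arbitrary flow on a von Neumann algebra $M\subseteq\B(H)$, $\C$ is the algebra of elements with norm continuous orbits, and $\pi$ is the inclusion.
\item[(D)] $\C^\alpha+\C_++\C_+^*$ is norm dense in $\C$, and $\pi$ is arbitrary.
\end{itemize}
In case (W), convolution with an approximate identity shows that the w*-closure of $\A$ is $H^\infty(\alpha)$. Here $z$ is $\alpha$-invariant and $H^\infty(\alpha^z)=H^\infty(\alpha)z$. Condition (D) is modelled on the strong Dirichlet condition of \cite{MS97}.

\begin{theorem}\label{main}
In both cases the weak operator closure $\W$ of $\pi(\A)$ is reflexive, and
\[
\W=H^\infty(\alpha^z)\oplus M(1-z).
\]
\end{theorem}

\proof Let $\mathcal S$ denote the right hand side. An operator in $\Alg\Lat\pi(\A)$ commutes with the projections of $M'$, so it lies in $M$. It also leaves invariant the subspaces $E[\lambda,\infty)L_0$ of an implementing group on $L_0$. So its part in $Mz$ has non-negative spectrum. Hence
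\[
\W\subseteq\Alg\Lat\W=\Alg\Lat\pi(\A)\subseteq\mathcal S.
\]

Conversely, let $x\in\mathcal S$. To prove that $x\in\W$ it suffices to show, for every $n$, that $x^{(n)}$ leaves invariant every $K\in\Lat\pi(\A)^{(n)}$. We drop the superscripts on operators. Write $K=K_\infty\oplus K'$ as in lemma \ref{forelli}. Clearly $xK_\infty\subseteq K_\infty$. By proposition \ref{descent}, $L\subseteq(zH)^{(n)}$, so $x$ agrees with $xz$ on $L$.

In case (W) we have $xz\in H^\infty(\alpha)$, which leaves $K$ invariant. Thus $xK'\subseteq K$.

In case (D), the implementing group on $L$ implements $\alpha^z$, by normality. So $x$ leaves $E[0,\infty)L$ and $E(0,\infty)L$ invariant. Put $E_0=E(\{0\})$ and write $K'=E(0,\infty)L\oplus K''$ with $K''\subseteq E_0L$. By (\ref{arv}), $E_0\pi_L(\C_+)E_0=0$. Therefore (D) implies that $E_0xE_0$ lies in the w*-closure of $\pi_L(\C^\alpha)E_0$. This algebra leaves $K''$ invariant, since $\C^\alpha\subseteq\A$ and $\pi_L(\C^\alpha)$ commutes with $E_0$. Hence $xK'\subseteq K'$. $\Box$

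\begin{corollary}\label{equiv}
For a flow $\alpha$ on a von Neumann algebra $M\subseteq\B(H)$ the following are equivalent:
\begin{enumerate}
\item $H^\infty(\alpha)$ is reflexive;
\item $H^\infty(\alpha)$ is weakly closed;
\item $H$ is spanned by its covariant subspaces.
\end{enumerate}
\end{corollary}

\proof By theorem \ref{main}, both (1) and (2) say that $M(1-z)\subseteq H^\infty(\alpha)$. This forces $\alpha$ to be trivial on $M(1-z)$. Then $(1-z)H$ is covariant, so $z=1$. The converse is clear. $\Box$\\

Reflexivity also holds in a quantitative form. For $T\in\B(H)$ put
\[
\gamma(T)=\sup\{\|Q^\perp TQ\|:Q\in\Lat\W\}.
\]
For periodic flows on injective algebras a distance formula was obtained by Solel \cite{Sol85}. The second statement below, and nothing else in this paper, uses a recent theorem from \cite{OAI1}. It gives a constant $\kappa$ such that
\[
\dist(T,M)\leq\kappa\sup\{\|Q^\perp TQ\|:Q\in\Lat M\}
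\]
for every von Neumann algebra $M\subseteq\B(H)$ and every $T\in\B(H)$.

\begin{theorem}\label{distance}
In cases (W) and (D), $\dist(x,\W)=\gamma(x)$ for every $x\in M$. Moreover, $\dist(T,\W)\leq(2\kappa+1)\gamma(T)$ for every $T\in\B(H)$.
\end{theorem}

\proof Clearly $\gamma(x)\leq\dist(x,\W)$. For the converse, theorem \ref{main} allows us to replace $M$ by $M|_{L_0}$. So assume that $\alpha_t=\Ad U_t$ on $M$, with spectral measure $E$, and that $\|E(-\infty,\lambda)xE[\lambda,\infty)\|\leq\gamma$ for all $\lambda$. We must find $a\in H^\infty(\alpha)$ with $\|x-a\|\leq\gamma$.

Let $\widetilde M=M\wot\B(L^2(\bbR))$. For $a\in M$ let $\widetilde a\in M\wot L^\infty(\bbR)$ be the function $s\mapsto\alpha_s(a)$. Let $(V_rg)(s)=g(s+r)$, and let $Q_\lambda$ be the spectral projection of $1\otimes V$ for $[\lambda,\infty)$.

Conjugation by $\int^\oplus U_s^*\,ds$ takes $\widetilde x$ to $x\otimes1$, and $1\otimes V_r$ to $U_r\otimes V_r$. After a Fourier transform, $Q_\lambda$ becomes $\int^\oplus E[\lambda-\mu,\infty)\,d\mu$. Thus $\|Q_\lambda^\perp\widetilde xQ_\lambda\|\leq\gamma$.

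Arveson's distance formula \cite{Arv75} holds inside any von Neumann algebra that contains the nest: for finite subnests the Parrott completions can be chosen in the algebra, and one then takes a w*-cluster point. Hence the w*-compact convex set
\[
\{y\in\widetilde M:\|\widetilde x-y\|\leq\gamma,\ Q_\lambda^\perp yQ_\lambda=0\text{ for all }\lambda\}
\]
is non-empty. It is invariant under the commuting automorphisms $\Ad(1\otimes e^{i\mu s})$ and $\alpha_r\otimes\Ad V_{-r}$, since these fix $\widetilde x$ and permute the $Q_\lambda$. By the Markov--Kakutani theorem it contains a common fixed point $y$.

Then $y\in M\wot L^\infty(\bbR)$, and $s\mapsto\alpha_{-s}(y(s))$ is translation invariant. So $y=\widetilde a$ for some $a\in M$. The embedding $a\mapsto\widetilde a$ intertwines $\alpha$ with $\Ad(1\otimes V)$. Hence $a\in H^\infty(\alpha)$ and $\|x-a\|\leq\gamma$.

Finally, given $T$, choose $x\in M$ with $\|T-x\|\leq\kappa\gamma(T)$. Then $\gamma(x)\leq(\kappa+1)\gamma(T)$, and the first part applies. $\Box$

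\begin{applications}
\upshape
\textbf{A.} (\emph{Finite factors}) Let $\alpha$ be any flow on a finite factor $M\subseteq\B(H)$. Then $H^\infty(\alpha)$ is reflexive, however small the coupling constant is. Indeed, the standard representation is covariant \cite{Haa75} and is contained in some $H^{(n)}$. So $z=1$ by proposition \ref{descent}. The same argument applies to any von Neumann algebra whose standard representation is contained in a finite multiple of $H$.

\medskip
\textbf{B.} (\emph{Cones}) Let $\bbR^m$ act continuously on a finite factor $M\subseteq\B(H)$, and let $\Sigma\subseteq\bbR^m$ be a closed convex cone. The algebra of elements with spectrum in $\Sigma$ is the intersection of the analytic algebras of the flows $t\mapsto\alpha_{tv}$, for $v$ in the dual cone. Hence it is reflexive.

\medskip
\textbf{C.} (\emph{Reductive algebras}) If $H^\infty(\alpha)$ is reductive, then its weak closure is reflexive and reductive, hence selfadjoint. By theorem \ref{main} and the proof of corollary \ref{equiv}, the flow is then trivial on $Mz$, and the closure is $M$. So the weak density of the examples in \cite{LM78} cannot be avoided.

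\medskip
\textbf{D.} (\emph{Semicrossed products}) Let $G$ be $\bbR$, or a subgroup of $\bbR$ with the discrete topology. Let $G$ act continuously on a unital C*-algebra $\mathcal D$, and let $(\sigma,U)$ be any unital covariant unitary pair. Then the weakly closed algebra generated by $\sigma(\mathcal D)$ and $\{U_g:g\geq0\}$ is reflexive.

To see this, let $\C$ be the full crossed product, with a unit adjoined when $G=\bbR$, and let $\alpha$ be the dual flow. The compactly supported continuous functions from $G$ to $\mathcal D$ are dense in the crossed product. For $G=\bbR$ their supports may be taken to avoid $0$. The spectrum of such a function is its support, so (D) holds. By Fej\'er summation, $\A$ is the closed span of $1$ and the functions supported in $[0,\infty)$. So $\W$ is the algebra in question. For $\mathcal D=\mathbb C$ and $G=\bbZ$ this is Sarason's theorem for a unitary operator \cite{Sar66}.

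\medskip
\textbf{E.} (\emph{Irreducible representations}) If (D) holds and $\pi$ is irreducible, then $z$ is $0$ or $1$, and $\W$ is $\B(H)$ or a nest algebra. In this case Muhly and Solel \cite{MS97} obtain such a description for the w*-closure. The next example shows that the w*-closure cannot be used for general $\pi$.
\end{applications}

\begin{example}
\upshape
Let $R$ be a II$_1$ factor, and let $\alpha$ rotate the second factor of $M=R\wot L^\infty(\bbT)$. Then $H^\infty(\alpha)=R\wot H^\infty$ is the reduced w*-semicrossed product of $R$ by the identity. It is reflexive in its defining representation \cite{Kak09}.

Partition $\bbT$ into arcs $I_n$, $n\geq1$, choose projections $p_n\in R$ of trace $1/n$, and let $M$ act on
\[
H=\bigoplus_nL^2(R)p_n\otimes L^2(I_n).
\]
The centre-valued dimension of a covariant subspace is rotation invariant, hence constant. It is at most $1/n$ on $I_n$, so it vanishes. Thus $z=0$. In this faithful normal representation the reduced w*-semicrossed product is weakly dense in $M$, and it is not reflexive.
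\end{example}

\begin{example}
\upshape
Theorem \ref{main} does not extend from flows to all subdiagonal algebras in the sense of \cite{Arv67}. Let $R$ be an irrational rotation factor with generating unitaries $u,v$. Let $\A$ be the w*-closed span of the $u^mv^n$ for which either $n>0$, or $n=0$ and $m\geq0$. This is a finite subdiagonal algebra with scalar diagonal; compare the representations of the Heisenberg semigroup in \cite{AKT10}.

Let $R$ act on $H=L^2(R)p$ with $0<\tau(p)<1$. Some $H^{(n)}$ contains $L^2(R)$, so every normal functional is weakly continuous and $\A$ is weakly closed. Let $K\in\Lat\A$, and suppose that $\xi$ is a unit vector in $K\ominus uK$. Every non-constant monomial of $\A$ belongs to $u\A$. Taking adjoints as well, we get $\langle u^mv^n\xi,\xi\rangle=0$ for all $(m,n)\neq(0,0)$. So $\xi$ is a trace vector, which is impossible since $\tau(p)<1$. Hence $uK=K$ for every $K\in\Lat\A$, and $u^*\in\Alg\Lat\A$, although $u^*\notin\A$.
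\end{example}

\end{document}
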